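\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setup}[definition]{Setup}
\newtheorem{construction}[definition]{Construction}
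\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title[Unobstructedness via truncated Witt vectors]{Unobstructedness of Calabi--Yau varieties via truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mixed characteristic Bogomolov--Tian--Todorov theorem of Brantner and Taelman, valid for all primes and in all dimensions. We show that unobstructedness can be tested on the extensions $W_{n+1}(\bar k)\to W_n(\bar k)$ alone, and we treat these by counting lengths in classical crystalline cohomology. The proof uses neither derived algebraic geometry nor a period map.
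\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \emph{Calabi--Yau variety} we mean a smooth proper variety $X$ with $\omega_X\cong\cO_X$. Over the complex numbers, the deformation space of such a variety is smooth, by work of Bogomolov, Tian and Todorov \cite{Bogomolov,Tian,Todorov}.

Over a field of characteristic $p$, a Calabi--Yau variety need not even lift to characteristic $0$ \cite{Hirokado,CvS}. Brantner and Taelman \cite{BT} showed that two natural cohomological conditions restore unobstructedness. Their proof is set in derived deformation theory over animated divided power rings.

The purpose of this note is to prove their theorem by a short classical argument.

\subsection{Statement of Results}
Fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$ and $W_n=W/p^n$. We reprove the following result \cite[Theorem~A]{BT}:

\begin{mainthm}[Unobstructedness]\label{mainthm}
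Let $X$ be a geometrically irreducible smooth proper $k$-scheme with $\omega_X\cong\cO_X$. Suppose that
\begin{enumerate}
\item its Hodge--de Rham spectral sequence degenerates on the first page;
\item none of the $W$-modules $\rH^i_\cris(X/W)$ has torsion.
\end{enumerate}
Then the deformation functor of $X$, on local Artinian $W$-algebras with residue field $k$, is unobstructed.
\end{mainthm}

\begin{remark}
We use conditions (1) and (2) only through one numerical equality in degree $\dim(X)-1$, see Theorem~\ref{thm:unobstructed}. Examples of Zock \cite{Zock} and Zou \cite[Theorem~E]{Zou} show that (2) cannot be dropped. The other results of \cite{BT}, such as those on Serre--Tate coordinates, are not treated here.
\end{remark}

Earlier theorems of Schr\"oer \cite{Schroeer} and Ekedahl--Shepherd-Barron \cite{ESB} have classical proofs, but take a lift to characteristic $0$ as a hypothesis. Brantner and Taelman remove it by constructing a derived period map and computing its derivative. They then pass from divided power rings to all Artinian rings, and appeal to a theorem of Achinger--Suh \cite{AS} when $p=2$. Takamatsu \cite{Takamatsu} has applied their period map to quasi-$F$-split varieties. Zou \cite{Zou} has recently refined Theorem~\ref{mainthm} by means of a different derived period map, again combined with their bootstrapping theorem and with \cite{AS}.

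Our argument needs none of these ingredients. Its inputs are the \v Cech description of obstruction classes, the existence of hulls, Serre duality, the Cartier isomorphism, and the textbook properties of crystalline cohomology listed in Theorem~\ref{thm:cris}.

\subsection{Outline of proof}
The proof has two independent parts.

\subsubsection*{Lifting from $W_n$ to $W_{n+1}$}
Let $d=\dim(X)$, and let $Y$ be a lift of $X$ to $W_n$. The obstruction to extending $Y$ to $W_{n+1}$ is a morphism $\ob(Y)\colon\Omega^1_Y\to\cO_X[2]$. We exhibit a map of complexes $\iota\colon\cO_X\to K$ which kills $\ob(Y)$, but is injective on $\rH^d$. Then $\ob(Y)$ acts trivially on $\rH^{d-2}(\Omega^1_Y)$. This group surjects onto $\rH^{d-2}(\Omega^1_X)$, so $\ob(Y)=0$ by Serre duality.

If $p^n>2$, we take for $K$ the direct image of $\cJ/\cJ^{[2]}$, where $\cJ$ is the divided power ideal on the crystalline site of $Y$ over $W_{n+1}$. The obstruction dies there for a tautological reason: $\cO_\cris/\cJ^{[2]}$ is a globally defined square-zero extension of $\cO_Y$ over $W_{n+1}$. The required injectivity and surjectivity both follow from one count of lengths. If $p^n=2$, the same pattern works with $K=\tau_{\leq1}F_\ast\Omega^\bullet_X$.

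The idea of detecting obstructions on $\rH^{d-2}(\Omega^1_X)$ through the first step of the Hodge filtration is taken from \cite[\S7.2]{BT}. The length count adapts an argument of Deligne \cite[Th\'eor\`eme~5.5]{Deligne}, also used in \cite[Theorem~4.1]{Schroeer}. The difference is that we run it over $W_{n+1}$, before $Y$ is known to lift to that ring. Our choice of $K$ is suggested by Illusie's comparison of the divided power filtration with the cotangent complex \cite[VIII.2]{Illusie}. The computation for $p^n=2$ is due to Deligne--Illusie \cite[\S\S2--3]{DI}, and its application to Calabi--Yau varieties follows \cite[Theorem~7.18]{BT}.

\subsubsection*{From $W_n$ to all Artinian rings}
We may assume that $k$ is infinite. Write the hull of $X$ minimally as $W[[x_1,\ldots,x_t]]/\fa$. Once it has one $W_2$-point, every substitution $x_i\mapsto pa_i$ defines a $W_2$-point. By the first part, all of these extend to $W$-points. No nonzero power series vanishes on that many points, so $\fa=0$.

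This is an arithmetic form of the curvilinear test for smoothness over a field (cf.\ \cite[Lemma~5.6]{FM}). The criteria in \cite[Proposition~1.6, Theorem~2.1]{Schroeer} and \cite[Proposition~7.8]{BT} use ramified or divided power test rings. From the last of these we borrow the device of evaluating a leading form at a general point.

\section{Preliminaries}

In this section, we fix notation and state the standard results that we will use.

\subsection{Deformations and obstructions}
Let $\Art_W$ be the category of local Artinian $W$-algebras with residue field $k$, and let $X$ be a smooth proper $k$-scheme. A \emph{lift} of $X$ to $A\in\Art_W$ is a smooth $A$-scheme $Y$ with an isomorphism $Y\otimes_Ak\cong X$. We regard sheaves on $Y$ as sheaves on the topological space of $X$, and abbreviate $\Omega^r_{Y/A}$ to $\Omega^r_Y$.

Write $\Def_X(A)$ for the set of isomorphism classes of lifts. The functor $\Def_X$ is \emph{unobstructed} if it preserves surjections. It is enough to check this on \emph{elementary extensions}, that is, on surjections $A'\to A$ whose kernel is killed by $\fm_{A'}$.

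\begin{construction}[Obstruction class]\label{cons:ob}
Let $A'\to A$ be an elementary extension with kernel $I$, and let $Y$ be a lift of $X$ to $A$. Choose a finite affine open cover $(U_i)$ of $Y$ and smooth lifts of the $U_i$ to $A'$, with structure sheaves $\cO_i$. On each $U_i\cap U_j$, choose an isomorphism of $A'$-algebras $g_{ij}\colon\cO_j\to\cO_i$ reducing to the identity of $\cO_Y$. The differences
\[
g_{ij}g_{jl}-g_{il}\colon\cO_l\longrightarrow I\cO_i\cong I\otimes_k\cO_X
\]
factor through derivations of $\cO_X$ and form a \v Cech $2$-cocycle. Its class
\[
\ob(Y)\in I\otimes_k\rH^2(X,T_X)
\]
vanishes if and only if $Y$ extends to $A'$ \cite[Expos\'e~III, Th\'eor\`eme~6.3]{SGA1}.
\end{construction}

For a complete Noetherian local $W$-algebra $R$ with residue field $k$, let $h_R(A)$ be the set of local $W$-algebra maps $R\to A$. By \cite[Theorem~2.11, Proposition~3.10]{Schlessinger}, we have:

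\begin{theorem}[Existence of a hull]\label{thm:hull}
There are such a ring $R$ and a natural transformation $h_R\to\Def_X$ for which
\[
h_R(A')\longrightarrow h_R(A)\times_{\Def_X(A)}\Def_X(A')
\]
is surjective for every surjection $A'\to A$ in $\Art_W$.
\end{theorem}

Taking $A=k$ shows that $h_R(A')\to\Def_X(A')$ is always surjective.

\subsection{Crystalline cohomology}
We give $W_m$ the canonical divided powers on $(p)$. For a $W_m$-scheme $Y$, the crystalline site of $Y/W_m$ consists of divided power thickenings $(U,T)$ over $W_m$ of open subschemes $U\subset Y$, compatible with those divided powers. Let
\[
u\colon(Y/W_m)_\cris\longrightarrow Y_{\mathrm{zar}}
\]
be the projection of topoi, so that $(u^{-1}\mathcal F)(U,T)=\mathcal F(U)$. Write $\cO_\cris$ for the structure sheaf, $\cJ$ for the kernel of the surjection $\cO_\cris\to u^{-1}\cO_Y$, and $\cJ^{[r]}$ for its divided powers. By convention, the $r$-th divided power of an ideal is the whole ring if $r\leq0$.

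The following facts are \cite[7.8, 7.24--7.26]{BO}, \cite[5.17]{BO} and \cite[6.14, 7.1--7.2]{BO}, respectively.

\begin{theorem}[Berthelot]\label{thm:cris}
Let $X$ be smooth and proper over $k$, let $m\geq1$, and let $Y$ be a $W_m$-scheme, not necessarily flat, with $Y\otimes_{W_m}k\cong X$.
\begin{enumerate}
\item The $W$-modules $\rH^i_\cris(X/W)$ are finitely generated, and their formation commutes with extension of the perfect field $k$. There are exact sequences
\[
0\to\rH^i_\cris(X/W)/p^m\to\rH^i_\cris(X/W_m)\to\rH^{i+1}_\cris(X/W)[p^m]\to0,
\]
and $\rH^i_\cris(X/W_1)\cong\rH^i_\dR(X/k)$.
\item We have $\rH^i(Y,\rR u_\ast\cO_\cris)\cong\rH^i_\cris(X/W_m)$.
\item Let $U\subset Y$ be open, let $U\to Z$ be a closed immersion into a smooth $W_m$-scheme, and let $D$ be its divided power envelope, with ideal $\cI$. There is a natural isomorphism
\[
(\rR u_\ast\cO_\cris)|_U\cong\cO_D\otimes_{\cO_Z}\Omega^\bullet_{Z/W_m}
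\]
in the filtered derived category, under which $\rR u_\ast\cJ^{[r]}$ corresponds to the subcomplex with terms $\cI^{[r-q]}\otimes\Omega^q_{Z/W_m}$. On the sheaves $\cH^0$ of the filtered and graded pieces, it is given by evaluation on $(U,D)$.
\end{enumerate}
\end{theorem}

We also need the Cartier isomorphism \cite[Theorem~7.2]{Katz}. If $F$ is the absolute Frobenius of $X$, it provides $\cO_X$-linear isomorphisms
\begin{equation}\label{eq:cartier}
\Omega^r_X\cong\cH^r(F_\ast\Omega^\bullet_X),
\end{equation}
given for $r=0$ by $f\mapsto f^p$.

\section{Lifts to truncated Witt vectors}\label{sec:lifts}

In this section, we show that every lift of $X$ to $W_n$ extends to $W_{n+1}$, under the following assumptions.

\begin{setup}\label{setup}
Let $X$ be a smooth proper $k$-scheme of pure dimension $d$ with $\omega_X\cong\cO_X$, and assume that
\begin{equation}\label{eq:numerical}
\sum_r\dim_k\rH^{d-1-r}(X,\Omega^r_X)=\rank_W\rH^{d-1}_\cris(X/W).
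\end{equation}
Call this number $b$. Fix $n\geq1$ and a lift $Y$ of $X$ to $W_n$. Choose $U_i$, $\cO_i$ and $g_{ij}$ as in Construction~\ref{cons:ob} for the extension $W_{n+1}\to W_n$, and define vector fields $\theta_{ijl}$ on the triple intersections in $X$ by
\begin{equation}\label{eq:theta}
g_{ij}g_{jl}-g_{il}=p^n\theta_{ijl}.
\end{equation}
We identify $\ob(Y)$ with the class of $\theta$ in $\rH^2(X,T_X)=\Ext^2_{\cO_Y}(\Omega^1_Y,\cO_X)$.
\end{setup}

By Theorem~\ref{thm:cris}(1), we have
\begin{equation}\label{eq:lower}
\length_W\rH^{d-1}_\cris(X/W_m)\geq mb\qquad\text{for all }m\geq1.
\end{equation}

\subsection{Detecting the obstruction class}
The triviality of $\omega_X$ enters only through the next lemma.

\begin{lemma}\label{lem:detect}
Let $\iota\colon\cO_X\to K$ be a morphism in the derived category of $\cO_Y$-modules. Suppose that
\begin{enumerate}
\item[(a)] $\iota$ sends $\ob(Y)$ to zero in $\Ext^2_{\cO_Y}(\Omega^1_Y,K)$;
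\item[(b)] $\iota\colon\rH^d(X,\cO_X)\to\rH^d(X,K)$ is injective;
\item[(c)] $\rH^{d-2}(X,\Omega^1_Y)\to\rH^{d-2}(X,\Omega^1_X)$ is surjective.
\end{enumerate}
Then $Y$ extends to $W_{n+1}$.
\end{lemma}

\begin{proof}
By (a), the composite
\[
\rH^{d-2}(X,\Omega^1_Y)\longrightarrow\rH^{d-2}(X,\Omega^1_X)\xrightarrow{\ \ob(Y)\cup-\ }\rH^d(X,\cO_X)\xrightarrow{\ \iota\ }\rH^d(X,K)
\]
is zero. By (b) and (c), so is the middle arrow. As $\omega_X\cong\cO_X$, Serre duality gives $\ob(Y)=0$.
\end{proof}

We will verify (a) on cocycles, and (b) and (c) by counting.

\begin{notation}
For a complex $C$ of sheaves of $W$-modules on $X$, set
\[
\ell(C):=\length_W\rH^{d-1}(X,C).
\]
Thus $\sum_r\ell(\Omega^r_X[-r])=b$.
\end{notation}

\begin{lemma}\label{lem:length}
Let $C'\to C\to C''$ be a distinguished triangle with $\ell(C')$ and $\ell(C'')$ finite. Then $\ell(C)\leq\ell(C')+\ell(C'')$. If equality holds, then $C\to C''$ is surjective on $\rH^{d-1}$, and $C'\to C$ is injective on $\rH^d$.
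\end{lemma}

\begin{proof}
This is read off from the exact sequence
\[
\rH^{d-1}(C')\to\rH^{d-1}(C)\to\rH^{d-1}(C'')\to\rH^d(C')\to\rH^d(C).\qedhere
\]
\end{proof}

\subsection{The divided power filtration}
We work on the crystalline site of $Y$ over $W_{n+1}$.

\begin{construction}[The map $\iota$]
Put $G^r:=\rR u_\ast(\cJ^{[r]}/\cJ^{[r+1]})$ and $\cN:=\cJ/\cJ^{[2]}$. Since $\cJ^2\subset\cJ^{[2]}$, the sheaf $\cN$ is a module over $\cO_\cris/\cJ=u^{-1}\cO_Y$. The element $p^n$ is a global section of $\cJ$ killed by $p$, so multiplication by $p^n$ defines a $u^{-1}\cO_Y$-linear map $u^{-1}\cO_X\to\cN$. We denote by $\iota$ both this map and its adjoint
\[
\iota\colon\cO_X\longrightarrow\rR u_\ast\cN=G^1.
\]
\end{construction}

\begin{lemma}\label{lem:tautological}
The map $\iota$ sends $\ob(Y)$ to zero in $\Ext^2_{\cO_Y}(\Omega^1_Y,G^1)$.
\end{lemma}

\begin{proof}
Let $\cM:=\sHom_{u^{-1}\cO_Y}(u^{-1}\Omega^1_Y,\cN)$. Its sections on $(U,T)$ are the $W$-linear derivations $\cO_U\to\cN_T$. As $\Omega^1_Y$ is locally free, adjunction identifies the group in the statement with $\rH^2((Y/W_{n+1})_\cris,\cM)$.

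Define a sheaf of sets $P_i$ on the crystalline site as follows. If $U\subset U_i$, then $P_i(U,T)$ is the set of $W_{n+1}$-algebra maps
\[
s_i\colon\cO_i|_U\longrightarrow\cO_T/\cJ_T^{[2]}
\]
commuting with the projections to $\cO_U$. Otherwise it is empty. Since $\cO_i$ is smooth over $W_{n+1}$ and the target is a square-zero extension of $\cO_U$, such maps exist locally when $U\subset U_i$. Hence the $P_i$ cover the final object of the crystalline topos. This cover refines $(u^{-1}U_i)$, so the image of $\ob(Y)$ is represented on it by the \v Cech cocycle $(s_i,s_j,s_l)\mapsto\iota\theta_{ijl}$.

For sections $s_i$ and $s_j$ on the same thickening, $s_ig_{ij}-s_j$ is a $W$-linear derivation $\cO_j|_U\to\cN_T$. It factors through $\cO_U$, because $p^n\cN=0$. We obtain a $1$-cochain
\[
\eta_{ij}\colon P_i\times P_j\longrightarrow\cM,\qquad(s_i,s_j)\longmapsto s_ig_{ij}-s_j.
\]
Viewing all three terms as maps out of $\cO_l$ and using \eqref{eq:theta}, we find
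\begin{align*}
\eta_{ij}+\eta_{jl}-\eta_{il}
&=(s_ig_{ij}-s_j)g_{jl}+(s_jg_{jl}-s_l)-(s_ig_{il}-s_l)\\
&=s_i(g_{ij}g_{jl}-g_{il})=\iota\theta_{ijl}.
\end{align*}
So $\iota\theta$ is a \v Cech coboundary, and its class in $\rH^2$ vanishes.
\end{proof}

\begin{lemma}\label{lem:graded}
Assume that $p^n>2$. Then $\rR u_\ast\cJ^{[r]}=0$ for $r\geq d+2$, and for all $r\geq0$ there is a distinguished triangle of complexes of sheaves of $W$-modules
\[
\Omega^{r-1}_X[1-r]\longrightarrow G^r\longrightarrow\Omega^r_Y[-r],
\]
where $\Omega_X^{-1}=0$. For $r=1$, the first arrow is $\iota$.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be an affine open, and let $Z$ be a smooth lift of $U$ to $W_{n+1}$. The ideal $\cI=p^n\cO_Z$ of $U$ is stable under the canonical divided powers on $p\cO_Z$, so the divided power envelope of $U$ in $Z$ is $Z$ itself. For $a\geq2$, the assumption $p^n>2$ gives
\[
v_p(p^{na}/a!)\geq n+(a-1)\Bigl(n-\frac1{p-1}\Bigr)>n.
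\]
As also $\cI^2=0$, we have $\cI^{[2]}=0$. By Theorem~\ref{thm:cris}(3), the restriction of $\rR u_\ast\cJ^{[r]}$ to $U$ is therefore
\[
\bigl[\,p^n\Omega^{r-1}_Z\to\Omega^r_Z\to\Omega^{r+1}_Z\to\cdots\bigr],
\]
starting in degree $r-1$. This vanishes for $r\geq d+2$. Moreover, $G^r|_U$ is the complex $[\,p^n\Omega^{r-1}_Z\to\Omega^r_Z/p^n\,]$, whose differential is zero. Thus $G^r|_U$ has cohomology sheaves $\Omega^{r-1}_X|_U$ in degree $r-1$ and $\Omega^r_Y|_U$ in degree $r$, and no others.

Any two lifts of $U$ are isomorphic, and an isomorphism of lifts induces the identity on these two sheaves. By naturality, the identifications glue over $Y$, and the required triangle is the truncation triangle of $G^r$. Finally, evaluating $\iota$ on $(U,Z)$ gives the isomorphism $p^n\colon\cO_X|_U\to p^n\cO_Z$ used above, which proves the last claim.
\end{proof}

\begin{proposition}\label{prop:higher}
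In Setup~\ref{setup}, if $p^n>2$ then $Y$ extends to $W_{n+1}$.
\end{proposition}

\begin{proof}
The $p$-adic filtration of $\Omega^r_Y$ has $n$ graded pieces, each isomorphic to $\Omega^r_X$. Hence $\ell(\Omega^r_Y[-r])\leq n\,\ell(\Omega^r_X[-r])$. Combining this with \eqref{eq:lower}, Theorem~\ref{thm:cris}(2), and Lemmas~\ref{lem:length} and~\ref{lem:graded}, we obtain
\begin{align*}
(n+1)b\leq\ell(\rR u_\ast\cO_\cris)&\leq\sum_r\ell(G^r)\\
&\leq\sum_r\Bigl(\ell(\Omega^{r-1}_X[1-r])+\ell(\Omega^r_Y[-r])\Bigr)\leq b+nb.
\end{align*}
So equality holds throughout, term by term. For $r=1$, this says that
\[
\ell(G^1)=\ell(\cO_X)+\ell(\Omega^1_Y[-1])\qquad\text{and}\qquad\ell(\Omega^1_Y[-1])=n\,\ell(\Omega^1_X[-1]).
\]

We now apply Lemma~\ref{lem:detect} with $K=G^1$. Condition (a) is Lemma~\ref{lem:tautological}. The first equality and Lemma~\ref{lem:length} give (b). Since $\ell(p\Omega^1_Y[-1])\leq(n-1)\,\ell(\Omega^1_X[-1])$, the second equality gives (c), by Lemma~\ref{lem:length} for the triangle $p\Omega^1_Y[-1]\to\Omega^1_Y[-1]\to\Omega^1_X[-1]$.
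\end{proof}

\subsection{The conjugate filtration}
The case $p^n=2$ remains, because the divided square of $2$ is nonzero in $W_2$ when $p=2$. It is covered by the following result, which holds for every $p$.

\begin{proposition}\label{prop:first}
In Setup~\ref{setup}, if $n=1$ then $Y=X$ extends to $W_2$.
\end{proposition}

\begin{proof}
Write $Z^1_X$ for the sheaf of closed $1$-forms. We apply Lemma~\ref{lem:detect} to
\[
K=\tau_{\leq1}F_\ast\Omega^\bullet_X=[\,F_\ast\cO_X\xrightarrow{\ \rd\ }F_\ast Z^1_X\,],\qquad\iota(f)=f^p.
\]
Condition (c) is trivial. By \eqref{eq:cartier}, the cone of $\iota$ is $\Omega^1_X[-1]$. As $k$ is perfect, $F_\ast$ does not change lengths, so \eqref{eq:cartier} and \eqref{eq:lower} give
\[
b\leq\ell(F_\ast\Omega^\bullet_X)\leq\ell(K)+\sum_{r\geq2}\ell(\Omega^r_X[-r])\leq b.
\]
Thus $\ell(K)=\ell(\cO_X)+\ell(\Omega^1_X[-1])$, and (b) follows from Lemma~\ref{lem:length}.

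For (a), use smoothness to choose ring maps $\varphi_i\colon\cO_i\to\cO_i$ which lift $F$ and extend the Frobenius of $W_2$. The formulas
\[
\varphi_ig_{ij}-g_{ij}\varphi_j=p\,\eta_{ij},\qquad\rd\circ\varphi_i=p\,\zeta_i
\]
define derivations $\eta_{ij}\colon\cO_X\to F_\ast\cO_X$ on $U_i\cap U_j$ and $\zeta_i\colon\cO_X\to F_\ast Z^1_X$ on $U_i$. Explicitly, if $\varphi_i(f)=f^p+pc$, then $\zeta_i(f)=f^{p-1}\rd f+\rd c$. Applying $\rd$ to the first formula gives $\rd\eta_{ij}=\zeta_i-\zeta_j$. Moreover,
\begin{align*}
p(\eta_{ij}+\eta_{jl}-\eta_{il})
&=(\varphi_ig_{ij}-g_{ij}\varphi_j)g_{jl}+g_{ij}(\varphi_jg_{jl}-g_{jl}\varphi_l)-(\varphi_ig_{il}-g_{il}\varphi_l)\\
&=\varphi_i(g_{ij}g_{jl}-g_{il})-(g_{ij}g_{jl}-g_{il})\varphi_l.
\end{align*}
By \eqref{eq:theta}, this sends $f$ to $p\bigl(\theta_{ijl}(f)^p-\theta_{ijl}(f^p)\bigr)=p\,\theta_{ijl}(f)^p$. Writing $\delta$ for the \v Cech differential, we have shown that $\delta\eta=\iota\theta$ and $\delta\zeta=-\rd\eta$. So $\iota\theta$ is the coboundary of $\eta-\zeta$ in the total \v Cech complex of $\sHom(\Omega^1_X,K)$, whose differential is $\delta+(-1)^q\rd$ in \v Cech degree $q$.
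\end{proof}

\section{Unobstructedness}

In this section, we show that the lifts found in Section~\ref{sec:lifts} force the hull to be a power series ring, and we deduce Theorem~\ref{mainthm}.

\subsection{Bootstrapping from truncated Witt vectors}

\begin{proposition}\label{prop:bootstrap}
Let $k$ be infinite, and let $R$ be a complete Noetherian local $W$-algebra with residue field $k$. If $h_R(W_{n+1})\to h_R(W_n)$ is surjective for all $n\geq1$, then $R$ is a power series ring over $W$.
\end{proposition}

\begin{proof}
Lifting a basis of $\fm_R/(p,\fm_R^2)$, we can write
\[
R=W[[x_1,\ldots,x_t]]/\fa,\qquad\fa\subset pW+\fm^2,
\]
where $\fm=(p,x_1,\ldots,x_t)$. Every local map $W[[x_1,\ldots,x_t]]\to W_2$ kills $\fm^2$. By the case $n=1$, some such map of $W$-algebras also kills $\fa$. So if $pc+f\in\fa$ with $c\in W$ and $f\in\fm^2$, then $p$ divides $c$. Therefore $\fa\subset\fm^2$.

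It follows that for \emph{every} $a\in W^t$, the substitution $x_i\mapsto pa_i$ defines a map $R\to W_2$. Lifting it step by step gives a local map $R\to W$. Hence there is an $a'\in W^t$ with $a'\equiv a\pmod p$ such that all elements of $\fa$ vanish at $pa'$.

Suppose that $f\in\fa$ is nonzero. The coefficients of $f(py_1,\ldots,py_t)$ tend to zero $p$-adically. This series can thus be written as $p^eg(y)$, where $g$ reduces modulo $p$ to a nonzero \emph{polynomial}. As $k$ is infinite, we can choose $a\in W^t$ such that $g(a)$ is a unit. Then $g(a')$ is a unit too, and $f(pa')=p^eg(a')\neq0$. This contradiction shows that $\fa=0$.
\end{proof}

\begin{remark}
It matters that all $W_n$-points extend. The ring $W[[x]]/(x^2)$ has a $W$-point, and its failure to be smooth is detected by the $W_2$-point $x\mapsto p$, which does not extend to $W_3$.
\end{remark}

\subsection{Application to Calabi--Yau varieties}
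Putting the two parts together, we obtain:

\begin{theorem}\label{thm:unobstructed}
Let $X$ be a smooth proper $k$-scheme of pure dimension $d$ such that
\begin{enumerate}
\item $\omega_X\cong\cO_X$;
\item $\sum_{r+s=d-1}\dim_k\rH^s(X,\Omega^r_X)=\rank_W\rH^{d-1}_\cris(X/W)$.
\end{enumerate}
Then $\Def_X$ is unobstructed.
\end{theorem}

\begin{proof}
Suppose first that $k$ is infinite, and let $h_R\to\Def_X$ be as in Theorem~\ref{thm:hull}. By Propositions~\ref{prop:higher} and~\ref{prop:first}, the maps $\Def_X(W_{n+1})\to\Def_X(W_n)$ are surjective for all $n\geq1$. By Theorem~\ref{thm:hull}, so are the maps $h_R(W_{n+1})\to h_R(W_n)$. Proposition~\ref{prop:bootstrap} shows that $R$ is a power series ring, so $h_R$ preserves surjections. As $h_R\to\Def_X$ is surjective on every ring, $\Def_X$ preserves surjections as well.

In general, let $\bar k$ be an algebraic closure of $k$. Both hypotheses pass to $X_{\bar k}$, by flat base change and Theorem~\ref{thm:cris}(1), so $\Def_{X_{\bar k}}$ is unobstructed. Let $A'\to A$ be an elementary extension with kernel $I$, and let $Y$ be a lift of $X$ to $A$. Applying $-\otimes_WW(\bar k)$ to the data in Construction~\ref{cons:ob} shows that the injection
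\[
I\otimes_k\rH^2(X,T_X)\longrightarrow I\otimes_k\rH^2(X,T_X)\otimes_k\bar k
\]
sends $\ob(Y)$ to the obstruction class of $Y\otimes_WW(\bar k)$. The latter vanishes, and hence so does $\ob(Y)$.
\end{proof}

\begin{remark}
The statement of Theorem~\ref{thm:unobstructed} is not new. Condition (2) means that the Hodge numbers in degree $d-1$ add up to $\dim_k\rH^{d-1}_\dR(X/k)$, and that $\rH^{d-1}_\cris(X/W)$ and $\rH^d_\cris(X/W)$ are torsion-free. By duality, the theorem is therefore contained in \cite[Corollary~B]{Zou}, which also allows torsion in degree $d-1$.
\end{remark}

\begin{corollary}[Theorem~\ref{mainthm}]
A geometrically irreducible smooth proper $k$-scheme $X$ with trivial canonical bundle, $E_1$-degenerate Hodge--de Rham spectral sequence and torsion-free crystalline cohomology has unobstructed deformations over $W$.
\end{corollary}

\begin{proof}
Let $d=\dim(X)$. By degeneration, the left side of condition (2) in Theorem~\ref{thm:unobstructed} equals $\dim_k\rH^{d-1}_\dR(X/k)$. By torsion-freeness and Theorem~\ref{thm:cris}(1) with $m=1$, so does the right side.
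\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P.~Achinger and J.~Suh, \emph{Some refinements of the Deligne--Illusie theorem}, Algebra Number Theory \textbf{17} (2023), 465--496.

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{Bogomolov} F.~Bogomolov, \emph{Hamiltonian K\"ahlerian manifolds}, Dokl. Akad. Nauk SSSR \textbf{243} (1978), 1101--1104.

\bibitem{BT} L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem{CvS} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009), 233--249.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

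\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{ESB} T.~Ekedahl and N.~I.~Shepherd-Barron, \emph{Tangent lifting of deformations in mixed characteristic}, J. Algebra \textbf{291} (2005), 108--128.

\bibitem{FM} B.~Fantechi and M.~Manetti, \emph{Obstruction calculus for functors of Artin rings, I}, J. Algebra \textbf{202} (1998), 541--576.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Hirokado} M.~Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic $3$}, Tohoku Math. J. \textbf{51} (1999), 479--487.

\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

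\bibitem{Schlessinger} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem{Schroeer} S.~Schr\"oer, \emph{The $T^1$-lifting theorem in positive characteristic}, J. Algebraic Geom. \textbf{12} (2003), 699--714.

\bibitem{Takamatsu} T.~Takamatsu, \emph{On the Witt liftability of quasi-$F$-split Calabi--Yau varieties}, arXiv:2610.38427.

\bibitem{Tian} G.~Tian, \emph{Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric}, in Mathematical aspects of string theory, World Scientific, 1987, 629--646.

\bibitem{Todorov} A.~Todorov, \emph{The Weil--Petersson geometry of the moduli space of $SU(n\geq3)$ (Calabi--Yau) manifolds I}, Comm. Math. Phys. \textbf{126} (1989), 325--346.

\bibitem{Zock} H.~Zock, \emph{A variety with trivial canonical bundle, degenerate Hodge-to-de Rham spectral sequence, and obstructed deformations}, preprint, \url{https://www.math.uni-duesseldorf.de/~zock/igusa.pdf}.

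\bibitem{Zou} H.~Zou, \emph{Bogomolov--Tian--Todorov theorems via crystalline periods of differential forms}, arXiv:2612.50199.

\end{thebibliography}

\end{document}
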